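# Singer cycles and the (2,3)-generation of linear and unitary groups of dimension 3 and 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pellegrini and Tamburini Bellani determined which special linear and unitary groups of dimension 3 and 5, and which of their central quotients, are generated by an involution and an element of order 3. We give a short proof of their theorem, including the five exceptions. In each dimension, one pair of matrices serves for both the linear and the unitary groups over all fields. Their product is a Singer cycle, and the invariant Hermitian form is given by a closed formula.

## 1. Introduction

A group is *(2,3)-generated* if it is generated by an element of order 2 and an element of order 3.

Throughout, $n\in\{3,5\}$, $q$ is a prime power, and $Q=\pm q$. We use the convention $\mathrm{SL}_n(-q)=\mathrm{SU}_n(q)\le \mathrm{SL}_n(q^2)$. (This group is written $\mathrm{SU}_n(q^2)$ in [PT].) Put
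$$G=\mathrm{SL}_n(Q),\qquad Z=Z(G),\qquad d=|Z|=\gcd(n,Q-1),\qquad m=\frac{Q^n-1}{Q-1}.$$
The integer $m$ is positive and odd.

**Theorem.** *Let $\mathcal E=\{(3,4),\,(3,-2),\,(3,-3),\,(3,-5),\,(5,-2)\}$.*

1. *If $(n,Q)\notin\mathcal E$, then $G$ and $G/Z$ are $(2,3)$-generated. Explicit generators of $G$ are given in (1) and (2) below.*
2. *If $(n,Q)\in\mathcal E$, then neither $G$ nor $G/Z$ is $(2,3)$-generated.*

Thus the exceptions are $\mathrm{SL}_3(4)$, $\mathrm{SU}_3(2)$, $\mathrm{SU}_3(3)$, $\mathrm{SU}_3(5)$, $\mathrm{SU}_5(2)$ and their central quotients.

### Previous work

The theorem is due to Pellegrini and Tamburini Bellani [PT]. Several cases were known earlier:

- $\mathrm{PSL}_3(q)$ was treated by Garbe [Ga] and Cohen [Co].
- The linear groups of dimension 5 were treated by Di Martino and Vavilov [DV] for odd $q\ne9$, and by Tchakerian [Tc].
- The exceptions $\mathrm{PSU}_3(3)$ and $\mathrm{PSU}_5(2)$ are due to Wagner [Wa] and Vsemirnov [Vs], respectively.

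The proof in [PT] is the only one I know for the unitary families, and later work such as [Ki] and [PT2] relies on it. It tests one-parameter families of pairs $(x,y)$ against the list of maximal subgroups in [BHR]. This requires irreducibility and primitivity criteria, a rigidity theorem to produce invariant forms, and symbolic computations of resultants and of powers of $xy$ and $[x,y]$. Estimates for Euler's function then give an admissible parameter for large $q$, and small fields are handled individually.

### What is new

We prescribe the product $xy$, taking it to be a Singer cycle, that is, an irreducible element of order $m$. This strategy is known for linear groups; see for example the treatment of $\mathrm{SL}_{11}(q)$ by Gencheva, Genchev and Tabakov [GGT]. The overgroups of Singer cycles are also known, by Bereczky [Be]. We do not quote his theorem, but prove the special case we need (Lemma 3). Our contributions are the following.

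- **A uniform construction that includes the unitary groups** (Lemmas 1 and 2). The operator $1+y+y^{-1}$ has rank one. This fact both supplies the Hermitian form and proves that it is invariant. Every field element of order $m$ gives a generating pair, so there are no parameters to count and no small fields to treat separately. None of the steps of [PT] listed above is needed.
- **Short proofs of all five exceptions** (Section 4). The three simple unitary exceptions follow from a single dimension count, in the spirit of Scott [Sc].

Like [PT], we use the list of maximal subgroups. We use it once, and for the irreducible subgroups on it we need only their orders or element orders.

### Results quoted

Part 1 uses the following two results. Part 2 uses Ree's inequality and the formula for Weil characters, both stated in Section 4.

**(A) Zsigmondy's theorem** [Zs]. *Let $b,e$ be integers with $|b|\ge2$, $e\ge3$ and $(b,e)\ne(2,6),(-2,3)$. Then there is a prime $r$ modulo which $b$ has multiplicative order $e$. In particular $r>e$.*

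For $b<0$ this is the usual statement applied to $|b|$, with exponent $2e$, $e/2$ or $e$ according as $e$ is odd, twice an odd number, or divisible by 4.

**(B) Maximal subgroups** [BHR, Tables 8.3–8.6 and 8.18–8.21]. *Let $G\neq\mathrm{SU}_3(2)$. Every maximal subgroup $M$ of $G$ is one of the following:*

- (a) *a reducible group;*
- (b) *a group of order $nm$;*
- (c) *a monomial group of order $n!\,(Q-1)^{n-1}$, an extension of a group of order $n^3$ by a subgroup of $\mathrm{SL}_2(n)$, or $Z\times\mathrm{SO}_n(q)$;*
- (d) *a group containing $\mathrm{SL}_n(Q_0)$ with index $1$ or $n$, where $Q=Q_0^k$ and $k$ is prime;*
- (e) *a group containing $Z$, with $M/Z$ one of $\mathrm{PSL}_2(7)$, $A_6$, $M_{10}$, $A_7$ if $n=3$, and one of $\mathrm{PSL}_2(11)$, $M_{11}$, $\mathrm{PSU}_4(2)$ if $n=5$.*

In (d) the integer $Q_0$ may be negative, so this case covers $\mathrm{SU}_n(q_0)<\mathrm{SL}_n(q_0^2)$ as well as the subfield groups. In the seven groups named in (e), every element has order at most 12 [At].

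## 2. The generators

In Sections 2 and 3 we assume that $(n,Q)\notin\mathcal E$.

Let $K=\mathbb F_q$ if $Q=q$, and $K=\mathbb F_{q^2}$ if $Q=-q$. Let $L$ be the extension of $K$ of degree $n$. In both cases $m$ divides $|L^*|/|K^*|$. **Choose any $\zeta\in L^*$ of order $m$.** Then $\zeta$ has norm 1 over $K$.

By (A), there is a prime $r$ modulo which $Q$ has order $n$. It divides $m$ but not $Q^2-1$, so $\zeta\notin K$. As $n$ is prime, $L=K[\zeta]$. Hence the $K$-linear map
$$z:L\to L,\qquad v\mapsto\zeta v,$$
is irreducible, of order $m$ and determinant 1. Let $f$ be the minimal polynomial of $\zeta$ over $K$. We define $K$-linear maps $x,y$ of $L$ by matrices acting on columns.

For $n=3$, write $f=t^3-a_1t^2+a_2t-1$. In the basis $(e_1,e_2,e_3)=(\zeta^{-1},1,\zeta)$, put
$$
x=\begin{pmatrix}1&0&0\\-a_2&-1&0\\a_1&0&-1\end{pmatrix},\qquad
y=\begin{pmatrix}0&0&1\\-1&0&0\\0&-1&0\end{pmatrix}.\tag{1}
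$$
Up to a change of basis, this is the normal form used in [PT].

For $n=5$, write $f=t^5-a_1t^4+a_2t^3-a_3t^2+a_4t-1$ and let $c=a_1+a_4-1$. In the basis $(e_1,\dots,e_5)=(\zeta^{-2},\zeta^{-1},1,\zeta,\zeta^2)$, put
$$
x=\begin{pmatrix}-1&0&0&0&0\\a_4-1&0&0&0&1\\c-a_3&0&1&0&0\\c+a_2&0&0&1&0\\a_4-1&1&0&0&0\end{pmatrix},\qquad
y=\begin{pmatrix}0&0&0&0&-1\\0&0&0&1&c\\0&1&0&0&c\\0&0&1&0&c\\1&0&0&0&-1\end{pmatrix}.\tag{2}
$$

Finally, define a nonzero element $s\in L$ and a nonzero $K$-linear map $\psi:L\to K$ as follows:
$$
\begin{array}{c|c|c}
n&s&(\psi(e_1),\dots,\psi(e_n))\\\hline
3&\zeta^{-1}-1+\zeta&(1,-1,1)\\
5&\zeta^{-1}+1+\zeta&(c,1,1,1,c)
\end{array}
$$

**Lemma 1.** *The maps $x,y$ have determinant $1$ and orders $2,3$. Moreover $xy=z$, and*
$$(1+y+y^{-1})v=\psi(v)\,s\qquad\text{for all }v\in L.\tag{3}$$

*Proof.* For $n=3$, clearly $x^2=1$, and $y$ permutes cyclically the vectors $e_1,-e_2,e_3$, whose sum is $s$.

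For $n=5$, the map $x$ swaps $e_2,e_5$ and fixes $e_3,e_4$. It therefore fixes
$$(x+1)e_1=(a_4-1)(e_2+e_5)+(c-a_3)e_3+(c+a_2)e_4,$$
so $x^2=1$. The map $y$ permutes cyclically $e_2,e_3,e_4$, whose sum is $s$. It also permutes cyclically $e_1,\ e_5,\ cs-e_1-e_5$, whose sum is $cs$.

In both cases this gives $x^2=y^3=1$ and (3), and visibly $x,y\ne1$. Next, $xye_i=e_{i+1}$ for $i<n$, while $xye_n$ has coordinates $(1,-a_2,a_1)$ or $(1,-a_4,a_3,-a_2,a_1)$. So $xy$ is the companion matrix of $f$, which is the matrix of $z$. Finally, $\det x=1$ by inspection, and hence $\det y=\det z=1$. ∎

Thus $x,y\in G$ when $Q=q$. When $Q=-q$, write $\bar v=v^{q^n}$ for $v\in L$. This is an automorphism of $L$ of order 2. Since $n$ is odd, it restricts to $a\mapsto a^q$ on $K$.

**Lemma 2.** *If $Q=-q$, then*
$$h(u,v)=\psi(u\bar v/s)$$
*is a nondegenerate Hermitian form on $L$, preserved by $x$ and $y$.*

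*Proof.* Since $m$ divides $q^n+1$, we have $\bar\zeta=\zeta^{-1}$, and so $\bar s=s$. Also $\bar f$ is the minimal polynomial $-t^nf(1/t)$ of $\zeta^{-1}$. For $n=5$ this gives $\bar a_1=a_4$, so $\bar c=c$.

Conjugation reverses the basis $(e_i)$, and the sequence $(\psi(e_i))$ is a palindrome with entries in $\mathbb F_q$. Hence $\psi(\bar v)=\overline{\psi(v)}$ for all $v$, and $h$ is Hermitian. It is nondegenerate because $L$ is a field and $\psi\neq0$.

Let $g^*$ denote the adjoint of $g$ with respect to $h$. From $\zeta\bar\zeta=1$ we get $z^*=z^{-1}$. Since $y=xz$ and $\psi(v)=h(v,s)$, equation (3) says that
$$1+xz+z^{-1}x$$
is the map $v\mapsto h(v,s)s$. This map is self-adjoint, so it also equals $1+z^{-1}x^*+x^*z$. Subtracting, we find that $D=x-x^*$ satisfies $Dz=-z^{-1}D$. Therefore
$$f(-z^{-1})\,D=D\,f(z)=0.$$

We claim that $f(-\zeta^{-1})\ne0$. Otherwise some $\sigma\in\mathrm{Gal}(L/K)$ sends $\zeta$ to $-\zeta^{-1}$. Then $\sigma^2=1$, so $\sigma=1$ because $n$ is odd. This gives $\zeta^2=-1$, although $\zeta$ has degree $n>2$.

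So $f(-z^{-1})$, which is multiplication by $f(-\zeta^{-1})$, is invertible, and $D=0$. Thus $x^*=x=x^{-1}$. Hence $x$, $z$ and $y=xz$ all preserve $h$. ∎

When $Q=-q$ we take $G$ to be the special unitary group of $h$. In all cases we now have $x,y,z\in G$.

## 3. Proof of part 1

**Lemma 3.** *Every maximal subgroup $M$ of $G$ that contains $z$ has odd order.*

*Proof.* The order of $M$ is divisible by $m$. Since $nm$ is odd, it suffices to exclude all cases of (B) other than (b).

(a) The element $z$ is irreducible.

(c) Here every prime divisor of $|M|$ divides $n!\,q\,(Q^{n-1}-1)$. The prime divisor $r$ of $m$ chosen in Section 2 does not.

(d) As $(n,Q)\ne(3,4)$, by (A) there is a prime $r'$ modulo which $Q_0$ has order $kn$. Then $Q$ has order $n$ modulo $r'$, so $r'$ divides $m$. But $r'$ does not divide
$$n\,|\mathrm{SL}_n(Q_0)|=n\,|Q_0|^{n(n-1)/2}\prod_{i=2}^n|Q_0^i-1|.$$

(e) The order of $zZ$ is at least $m/d$, so $m/d\le12$. For $n=3$ and $q\ge7$ we have $m\ge43>12n$. For $n=5$ and $q\ge3$ we have $m\ge61>12n$. The remaining pairs outside $\mathcal E$ are
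$$(3,2),\quad(3,3),\quad(3,-4),\quad(3,5),\quad(5,2),$$
for which $m/d=7,\,13,\,13,\,31,\,31$. So $G=\mathrm{SL}_3(2)$, of order 168. This is impossible, because every group in (e) has order at least 168. ∎

The subgroup $\langle x,y\rangle$ contains $z$ and has even order. By Lemma 3 it lies in no maximal subgroup, so it equals $G$. As $G$ is nonabelian, neither $x$ nor $y$ is central. Their images therefore have orders 2 and 3 and generate $G/Z$. This proves part 1. ∎

## 4. Proof of part 2

Let $(n,Q)\in\mathcal E$. By the argument just given, it suffices to show that $G/Z$ is not $(2,3)$-generated.

The group $\mathrm{PSU}_3(2)\cong 3^2{:}Q_8$ maps onto the quaternion group, whereas a 2-group that is a quotient of a $(2,3)$-generated group has order at most 2. This settles $(3,-2)$.

In the other four cases, suppose that $G=\langle x,y\rangle Z$, where $x,y$ now denote arbitrary elements whose images in $G/Z$ have orders 2 and 3. Let $K$ be the field of the natural module, as before. When $K=\mathbb F_4$ or $\mathbb F_{25}$, let $\omega\in K^*$ have order 3.

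Since $d\in\{1,3\}$, replacing $x$ by $x^3$ gives $x^2=1$. Also $y^3=1$. For otherwise $n=d=3$ and $y^3=\omega^{\pm1}$, which is not a cube in $K$. Then $t^3-\omega^{\pm1}$ would be the characteristic polynomial of $y$, contradicting $\det y=1$.

On the natural module, $x$ has an eigenspace of dimension at least $(n+1)/2$. Since $t^3-1$ splits over $K$, the element $y$ has one of dimension at least $\lceil n/3\rceil=(n-1)/2$. As $G$ is irreducible, $x$ and $y$ have no common eigenvector. So their largest eigenspaces have exactly these dimensions. Together with $\det x=\det y=1$, this determines all the nonzero numbers $k_\lambda(g)=\dim\ker(g-\lambda)$ for $g=x,y$:
$$
\begin{array}{c|l|l}
G&x&y\\\hline
\mathrm{SL}_3(4)&k_1=2&k_1=k_\omega=k_{\omega^2}=1\\
\mathrm{SU}_3(3)&k_1=1,\ k_{-1}=2&k_1=1\\
\mathrm{SU}_3(5)&k_1=1,\ k_{-1}=2&k_1=k_\omega=k_{\omega^2}=1\\
\mathrm{SU}_5(2)&k_1=3&k_1=1,\ k_\omega=k_{\omega^2}=2
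\end{array}
$$

**The group $\mathrm{SL}_3(4)$.** Ree's inequality [Re] states that if two permutations $g_1,g_2$ generate a transitive group of degree $N$, then $g_1$, $g_2$ and $g_1g_2$ have at most $N+2$ cycles in total, counting fixed points.

On the 21 points of the projective plane, $x$ fixes 5 points and so has 13 cycles, while $y$ fixes 3 points and so has 9 cycles. Hence $xy$ is a 21-cycle. In particular $xy$ is irreducible, so it acts as multiplication by an element $\alpha\in\mathbb F_{64}$ of norm $\alpha^{21}=1$. But then $\alpha^7\in\mathbb F_4$, so $(xy)^7$ fixes every point, a contradiction.

**The three unitary groups.** Let $C=\{\lambda\in K:\lambda^{q+1}=1\}$. For each nontrivial homomorphism $\theta:C\to\mathbb C^*$, the group $G$ has an irreducible complex character of degree $m$, the *Weil character*
$$
\chi(g)=\frac{(-1)^n}{q+1}\sum_{\lambda\in C}\theta(\lambda)(-q)^{k_\lambda(g)}
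=\sum_{\lambda\in C}\theta(\lambda)\,\frac{Q^{k_\lambda(g)}-1}{Q-1}.
$$
See [Ge] and [TZ, §4] for the first expression. The second follows from $\sum_\lambda\theta(\lambda)=0$. In it, an eigenspace of dimension 1, 2 or 3 contributes $\theta(\lambda)$ times $1$, $1-q$ or $1-q+q^2$, respectively.

In the corresponding representation, the fixed spaces of $x$ and $y$ have dimensions
$$d_x=\tfrac12\bigl(m+\chi(x)\bigr),\qquad d_y=\tfrac13\bigl(m+2\,\mathrm{Re}\,\chi(y)\bigr).$$
Choosing $\theta$ of the order shown, we obtain:
$$
\begin{array}{c|c|c|c|c|c|c}
G&\text{order of }\theta&m&\chi(x)&\chi(y)&d_x&d_y\\\hline
\mathrm{SU}_3(3)&4&7&3&1&5&3\\
\mathrm{SU}_3(5)&2&21&5&3&13&9\\
\mathrm{SU}_5(2)&3&11&3&2&7&5
\end{array}
$$
In each row $d_x+d_y>m$, so $x$ and $y$ fix a common nonzero vector. Since $Z$ acts by scalars, this vector spans a $G$-invariant line, contradicting the irreducibility of $\chi$. This proves part 2. ∎
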